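# The linear quadratic problem for the heat equation with Dirichlet boundary control and white noise: all dimensions, sharp weights and renormalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbri and Goldys solved the linear quadratic problem for the heat equation on the half-line with Dirichlet boundary control and noise, for costs weighted by $\xi^\beta$ with $1<\beta<2$. We treat the half-line and all bounded Lipschitz domains in $\mathbb R^d$, $d\ge2$, with space-time white noise on the boundary, and every $\beta>-1$. The cost is finite exactly when $\beta>d$. For $-1<\beta\le d$, which includes the unweighted $L^2$ cost, we construct a renormalised problem and its unique optimal control, in feedback form. This control is square integrable exactly when $\beta>(d-1)/2$. The bound $\beta>-1$ is also sharp.

## 1. The problem and earlier work

Let $\mathcal O$ be the half-line ($d=1$) or a bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$. Put
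$$\delta(\xi)=\operatorname{dist}(\xi,\partial\mathcal O),\qquad L^2_\beta=L^2(\mathcal O,(1\wedge\delta)^\beta d\xi),\qquad U=L^2(\partial\mathcal O).$$
Let $W$ be a cylindrical Wiener process on $U$ with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. An *ordinary control* is a progressively measurable $U$-valued process $u$ with $\mathbb E\int_0^T\|u\|^2dt<\infty$. We consider
$$\partial_ty=\Delta y,\qquad y|_{\partial\mathcal O}=u+\dot W,\qquad y(0)=x,$$
$$J(u)=\mathbb E\Big[\int_0^T\big(\|Cy(t)\|_Y^2+\|u(t)\|_U^2\big)dt+\|Ry(T)\|^2\Big].$$
Here $Y$ is a Hilbert space, and $C$ and $R$ are bounded operators defined on weighted $L^2$ spaces. The problem is autonomous, so starting at time $0$ loses nothing.

The state is not $L^2$-valued [DZ1]. On the half-line it lies in weighted spaces [AB].

**Previous results.**

- Fabbri and Goldys [FG] found the optimal feedback and the value function on the half-line, for the weights $\xi^{1+\theta}$ and $1\wedge\xi^{1+\theta}$ with $0<\theta<1$.
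- Masiero [Ma] treated semilinear equations, non-quadratic costs and infinite horizon, with bounded controls. Guatteri [Gu] proved a maximum principle. For Dirichlet noise, both use the half-line and the weights of [FG].
- The uncontrolled equation has been studied in higher dimensions [BGPR, GP], and in Bergman spaces on an interval [MRT].
- The LQ theory of stochastic Volterra equations [AMP, HW] assumes square-integrable noise kernels.

The method of [FG] needs the heat semigroup to act on the space in which the cost is measured. On smooth domains the semigroup theory on $L^2_\beta$ is confined to $\beta<3$ (see [LV]). We show that finite cost requires $\beta>d$, so that method cannot reach $d\ge3$.

**What is new.** To my knowledge, there is no earlier solution of this control problem with space-time white noise on Lipschitz domains. I also know of none, even on the half-line, when the cost is infinite, as it is for the unweighted norm. Theorems 1–4 cover both cases and determine the thresholds.

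**Borrowed ideas.** Triangular factorisation is due to Gohberg and Krein [GK]. Using the predicted future output as the state is a standard device in Volterra control. Renormalising a control problem by Γ-convergence follows the work of Barashkov and Gubinelli on $\Phi^4_3$ [BG]. The determinant in Theorem 1 is the one predicted by the Boué–Dupuis formula [BD].

## 2. Results

We write $\mathcal S_p$ for the Schatten classes and $\|\cdot\|_p$ for their norms. Put $\mathcal U_t=L^2(0,t;U)\subset\mathcal U=\mathcal U_T$.

Let $S_t$ be the Dirichlet heat semigroup and $g$ its kernel. Let $b(t,\xi,z)$ be the Poisson kernel, that is, the joint density of the exit time and exit point of the Brownian motion with generator $\Delta$ started at $\xi$. Set
$$k_{t,\xi}(s,z)=1_{s<t}\,b(t-s,\xi,z),\qquad Dh(t,\xi)=\langle k_{t,\xi},h\rangle_{\mathcal U},\qquad D_th=Dh(t,\cdot).$$
Thus $Dh$ solves the heat equation with boundary value $h$ and zero initial value (see Section 3).

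We regard $u$ and $\dot W$ as operators $\mathcal U\to L^2(\Omega)$, given by $u(h)=\int\langle h,u\rangle dt$ and $\dot W(h)=\int\langle h,dW\rangle$. The mild solution is
$$y^u(t,\xi)=S_tx(\xi)+(u+\dot W)(k_{t,\xi}).\tag{1}$$
Define
$$Kh=(CDh,\;RD_Th),\qquad Q=K^*K.$$

The boundary operator $B$ is defined through $S_tBw(\xi)=\langle b(t,\xi,\cdot),w\rangle_U$ for $w\in U$. The *Riccati form* $P(t)[x,x]$ is the optimal cost of the noise-free problem on $[t,T]$ started from $x$. We define $B^*P(t)x$ by $\langle B^*P(t)x,w\rangle=P(t)[x,Bw]$. Section 4 shows that these expressions make sense where we use them.

### Finite cost

**Theorem 1.** Let $\rho>0$ be measurable, locally bounded in $\mathcal O$, and of at most polynomial growth at infinity. Put $H=L^2(\mathcal O,\rho\,d\xi)$. Let $C\in\mathcal L(H,Y)$ and $R\in\mathcal L(H)$. Let $x\in L^2_2$ satisfy $S_\cdot x\in L^2(0,T;H)$ and $S_Tx\in H$. Suppose that
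$$\int_{\delta<1}\rho\,\delta^{-d-1}d\xi<\infty.\tag{2}$$
Then there is a unique optimal control. It is the unique ordinary solution of $u(t)=-B^*P(t)y^u(t)$, and
$$\min J=P(0)[x,x]+\int_0^T\operatorname{Tr}B^*P(t)B\,dt=P(0)[x,x]+\log\det(I+Q).\tag{3}$$
If (2) fails and $C=I$, then every ordinary control has infinite cost.

The weights of [FG] satisfy (2), and every $x\in H$ is then allowed, by [FG, Proposition 2.1]. Their terminal operator is $G=R^*R$. So Theorem 1 contains their main theorem, with one correction. The arXiv version of [FG] has a factor $\frac12$ in the integral in (3). It should be $1$, because the Hessian of $\langle Px,x\rangle$ in Itô's formula is $2P$.

### Infinite cost

Assume now that
$$\beta>-1,\qquad C\in\mathcal L(L^2_\beta,Y),\qquad x\in L^2_{\beta\wedge2},$$
and that one of the following holds:

- **(A)** $R\in\mathcal L(L^2_\gamma)$ for some $\gamma>1$. This includes $R=0$.
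- **(B)** $R$ is the identity of $L^2_\gamma$, with $-1<\gamma\le1$.

The fully unweighted problem is case (B) with $\beta=\gamma=0$.

Let $\chi_\varepsilon=1_{\{\delta>\varepsilon\}}$. Replacing $C,R$ by $C\chi_\varepsilon,R\chi_\varepsilon$ defines $J_\varepsilon,K_\varepsilon,Q_\varepsilon,P_\varepsilon$. The equation and the noise are unchanged. By Section 4, $J_\varepsilon$ has a unique minimiser $u^*_\varepsilon$. Put
$$c_\varepsilon=\log\det(I+Q_\varepsilon).$$
This constant depends on neither $x$ nor $u$.

Call an operator $u:\mathcal U\to L^2(\Omega)$ *adapted* if $u(h)$ is $\mathcal F_t$-measurable for all $t$ and all $h\in\mathcal U_t$. Ordinary controls are exactly the adapted Hilbert–Schmidt operators, and $\|u\|_2^2=\mathbb E\int_0^T\|u\|^2dt$. Indeed, such an operator is an element of $L^2(\Omega;\mathcal U)$, and it is the limit of its backward time averages, which are progressively measurable.

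In case (A), a *generalised control* is an adapted **compact** operator. These form a space $\mathcal G$, equipped with the operator norm. In case (B), we require compactness and norm convergence only on each $\mathcal U_\tau$ with $\tau<T$, and we put $\|u\|_2=\sup_{\tau<T}\|u|_{\mathcal U_\tau}\|_2$.

Since $\dot W$ is an isometry, the control $-\dot W$, which would cancel the noise, is not in $\mathcal G$. Formula (1) defines the state for every $u\in\mathcal G$ and $t<T$. We set $J_\varepsilon(u)=\infty$ if $u$ is not ordinary.

**Theorem 2.** Under these assumptions the following hold as $\varepsilon\to0$.

1. For every $u\in\mathcal G$, the feedback $\Phi(u)=\lim B^*P_\varepsilon(\cdot)y^u(\cdot)$ exists in $\mathcal G$.
2. The functionals $J_\varepsilon-c_\varepsilon$ Γ-converge on $\mathcal G$ to
$$\mathcal J(u)=P(0)[x,x]+\|u+\Phi(u)\|_2^2\in[0,\infty].$$
That is, $\liminf(J_\varepsilon(u_\varepsilon)-c_\varepsilon)\ge\mathcal J(u)$ whenever $u_\varepsilon\to u$, and for each $u$ there is a family $u_\varepsilon\to u$ along which the limit is $\mathcal J(u)$.
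3. $\mathcal J$ has a unique minimiser $u^*$, which is the unique solution in $\mathcal G$ of $u=-\Phi(u)$.
4. We have $\min J_\varepsilon-c_\varepsilon\to P(0)[x,x]$. If $J_\varepsilon(u_\varepsilon)-\min J_\varepsilon\to0$, then $u_\varepsilon\to u^*$. The optimal states converge in $L^2(\Omega)$ at every point of $(0,T]\times\mathcal O$.

**Theorem 3 (sharp thresholds).** Let $C$ be the identity of $L^2_\beta$ and let $R=0$. In parts 1–3, let $\beta>-1$ and $p_*=(d+1)/(\beta+1)$.

1. For $1<p<\infty$, we have $u^*\in\mathcal S_p$ if and only if $p>p_*$. In particular, $u^*$ is ordinary if and only if $\beta>(d-1)/2$.
2. For an integer $n\ge0$, the quantity
$$\min J_\varepsilon-\sum_{j=1}^n\frac{(-1)^{j+1}}{j}\operatorname{Tr}Q_\varepsilon^j$$
has a finite limit if and only if $n\ge\lfloor p_*\rfloor$.
3. If $\beta\le(d-1)/2$, then for every ordinary $u$ we have $\mathcal J(u)=\infty$, and the laws of the fields $y^u$ and $y^{u^*}$ are mutually singular.
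4. If $\beta\le-1$ and $x=0$, then $u_\varepsilon^*(h)\to-\dot W(h)$ in $L^2(\Omega)$ for every $h\in\mathcal U$. So the optimal controls have no limit in $\mathcal G$.

| Range | Counterterms | Limiting optimal control |
|---|---|---|
| $\beta>d$ | none | ordinary |
| $\frac{d-1}2<\beta\le d$ | one | ordinary |
| $-1<\beta\le\frac{d-1}2$ | $\lfloor p_*\rfloor\ge2$ | generalised, with singular state law |
| $\beta\le-1$ | not applicable | cancels the noise |

The unweighted problem on the half-line lies exactly at the threshold $\beta=(d-1)/2$.

**Theorem 4.** Let $\mathcal O=(0,\infty)$, $C=I$ on $L^2(0,\infty)$, $R=0$ and $x\in L^2(0,\infty)$. There is a constant $c(T)$ such that
$$\min J_\varepsilon=\frac{T}{\pi\varepsilon}-\frac{T}{2\pi}\log\frac1\varepsilon+c(T)+P(0)[x,x]+o(1).$$

## 3. The Poisson operator

We use the $L^2$ theory of the Dirichlet problem in Lipschitz cylinders, due to Fabes and Salsa [FS]; see also [Br].

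> The density $b$ exists and $k_{t,\xi}\in\mathcal U$. For $h\in\mathcal U$, the function $Dh$, extended by zero to negative times, solves the heat equation and converges to $h$ nontangentially almost everywhere. Its nontangential maximal function has $L^2$ norm $\lesssim\|h\|$.

The aperture of the cones is immaterial. In particular, $\|h^\sharp\|_{\mathcal U}\lesssim\|h\|_{\mathcal U}$ for
$$h^\sharp(t,z)=\sup\{|Dh(t,\xi)|:|\xi-z|<2\delta(\xi)\}.$$

Put $v(t,\xi)=\|k_{t,\xi}\|^2$. On the half-line,
$$b(t,\xi)=\frac{\xi\,e^{-\xi^2/4t}}{2\sqrt\pi\,t^{3/2}},\qquad v(t,\xi)=\frac1{\pi\xi^2}\Big(1+\frac{\xi^2}{2t}\Big)e^{-\xi^2/2t},\tag{4}$$
and the quoted facts are the usual ones for the approximate identity $b(\cdot,\xi)$.

The Markov property of Brownian motion gives
$$\int_{\mathcal O}g(r,\xi,\xi')\,k_{t,\xi'}\,d\xi'=1_{[0,t]}\,k_{t+r,\xi}.\tag{5}$$

Hardy's inequality gives $H^1_0\subset L^2_{-2}$, and hence $L^2_2\subset H^{-1}$. By the spectral theorem, $x\mapsto S_\cdot x$ maps $H^{-1}$ into $L^2(0,T;L^2)$ and $L^2$ into $L^2(0,T;H^1_0)$. Also, $S_t$ maps $H^{-1}$ into $H_0^1$. So for $\beta,\gamma>-1$ and $t>0$ the following maps are bounded:
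$$S_\cdot:L^2_{\beta\wedge2}\to L^2(0,T;L^2_\beta),\qquad S_t:L^2_2\to L^2_\gamma.\tag{6}$$

**Lemma 5.** (a) Uniformly in $r>0$ and $t\le T$,
$$\int_0^T\!\!\int_{\delta\le r}|Dh|^2\lesssim r\|h\|^2,\qquad\int_{r/2<\delta\le r}|D_th|^2\lesssim r^{-1}\|h\|^2,\qquad v(t,\xi)\lesssim\delta(\xi)^{-d-1}.$$

(b) There are $m,c>0$ with the following property. Let $r$ be small, let $z\in\partial\mathcal O$, and let
$$E=(s,s+2r^2)\times(\partial\mathcal O\cap\mathbb B(z,mr))\subset(0,T)\times\partial\mathcal O.$$
Then $D1_E\ge c$ on $(s+r^2,s+2r^2)\times(\mathcal O\cap\mathbb B(z,r))$.

(c) For $T/3<t<2T/3$ and small $\delta(\xi)$, we have $v(t,\xi)\gtrsim\delta(\xi)^{-d-1}$.

*Proof.* (a) For each $\xi$, the boundary points with $|\xi-z|<2\delta(\xi)$ have surface measure $\gtrsim\delta(\xi)^{d-1}$. By Fubini's theorem,
$$\int_{\delta\le r}|D_th|^2\lesssim\int_{\partial\mathcal O}h^\sharp(t,z)^2\int_{|\xi-z|<2r}|\xi-z|^{1-d}d\xi\,d\sigma(z)\lesssim r\|h^\sharp(t)\|_U^2.$$
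Integrating in $t$ gives the first estimate.

For $r/2<\delta(\xi)\le r$, the interior estimate for the heat equation gives
$$|Dh(t,\xi)|^2\lesssim r^{-d-2}\int_{t-r^2/16}^t\int_{\mathbb B(\xi,r/4)}|Dh|^2.$$
The ball lies in $\{\delta\le2r\}$. By the first estimate the right side is $\lesssim r^{-d-1}\|h\|^2$, which is the third estimate. Integrating in $\xi$ before applying the first estimate gives the second.

(b) Start the Brownian motion at $\xi\in\mathcal O\cap\mathbb B(z,r)$. Since $|\mathbb B(z,r)\setminus\mathcal O|\gtrsim r^d$, it is outside $\mathcal O$ at time $r^2$ with probability at least some $2c>0$. For $m$ large, the probability that it moves a distance $(m-1)r$ by that time is at most $c$. So with probability at least $c$ it exits by time $r^2$ through $\mathbb B(z,mr)$. This is the claim.

(c) Apply (b) with $r=2\delta(\xi)$, $s=t-\frac32r^2$, and $z$ a nearest boundary point. The Cauchy–Schwarz inequality gives $c^2\le v(t,\xi)|E|$, and $|E|\asymp r^{d+1}$. ∎

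**Lemma 6.** Let $1\le p<\infty$.

(a) $D:\mathcal U\to L^2(0,T;L^2_\beta)$ belongs to $\mathcal S_{2p}$ if and only if $p(\beta+1)>d+1$.

(b) $D_t:\mathcal U\to L^2_\gamma$ belongs to $\mathcal S_{2p}$ if $p(\gamma-1)>d-1$.

*Proof. Sufficiency.* The parts of both operators on $\{\delta>1\}$ are Hilbert–Schmidt, by Lemma 5(a) or by (4). Let $A_r$ and $A_r'$ be the parts of $D$ and $D_t$ on the shell $\{r/2<\delta\le r\}$, where $r=2^{-j}$ and $j\ge0$. The shell has volume $\lesssim r$, so Lemma 5(a) gives
$$\|A_r\|^2\lesssim r^{\beta+1},\quad\|A_r\|_2^2\lesssim r^{\beta-d},\qquad\|A'_r\|^2\lesssim r^{\gamma-1},\quad\|A'_r\|_2^2\lesssim r^{\gamma-d}.$$
Since $\|A\|_{2p}^{2p}\le\|A\|^{2p-2}\|A\|_2^2$, we get
$$\|A_r\|_{2p}^{2p}\lesssim r^{p(\beta+1)-d-1},\qquad\|A'_r\|_{2p}^{2p}\lesssim r^{p(\gamma-1)-d+1}.$$
Under the stated conditions the norms are summable in $j$.

*Necessity in (a).* For $p=1$, Lemma 5(c) shows that $D\in\mathcal S_2$ forces $\int_{\delta<1}\delta^{\beta-d-1}<\infty$, that is, $\beta>d$.

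Let $p>1$ and $p(\beta+1)\le d+1$, and suppose that $A=D^*D\in\mathcal S_p$. For small $r$, choose $\gtrsim r^{-d-1}$ disjoint sets $E_i$ as in Lemma 5(b). Let $e_i$ be their $L^2$-normalised indicators. Each set $\mathcal O\cap\mathbb B(z,r)$ contains a ball of radius $\asymp r$ on which $\delta\asymp r$. Hence
$$\langle Ae_i,e_i\rangle\gtrsim r^{-d-1}r^2r^{d+\beta}=r^{\beta+1},\qquad\text{so}\qquad\Big(\sum_i\langle Ae_i,e_i\rangle^p\Big)^{1/p}\ge c_0>0,$$
with $c_0$ independent of $r$.

Write $A=A'+A''$, where $A'\ge0$ has finite rank and $\|A''\|_p<c_0/2$. The diagonal of $A''$ in any orthonormal system has $\ell^p$ norm less than $c_0/2$. Since $\max_i|E_i|\to0$, we have $\max_i|\langle e_i,h\rangle|\to0$ for each fixed $h$. Therefore, as $r\to0$,
$$\sum_i\langle A'e_i,e_i\rangle^p\le\operatorname{Tr}A'\cdot\max_i\langle A'e_i,e_i\rangle^{p-1}\to0.$$
This contradicts the lower bound. ∎

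## 4. The Hilbert–Schmidt case and Theorem 1

Let $H_T$ be the space on which $R$ acts, and put $Z=L^2(0,T;Y)\oplus H_T$. Define the free output from time $t$ by
$$O(t)x=\big((1_{s>t}\,CS_{s-t}x)_{s\le T},\;RS_{T-t}x\big),\qquad f=O(0)x.$$

In this section we assume only that **$f\in Z$ and $K:\mathcal U\to Z$ is Hilbert–Schmidt**. By Lemma 5(a), (4) and (6), this holds in Theorem 1 under (2), and for every cut-off problem.

We can write $Kh=\int_0^T\kappa(t)h(t)\,dt$, where $\kappa(t)=O(t)B$ and $\int_0^T\|\kappa\|_2^2dt=\|K\|_2^2$. Set
$$\Lambda(t)=\int_t^T\kappa\kappa^*ds,\qquad\Pi(t)=(I+\Lambda(t))^{-1}.$$
Then $0\le\Pi\le I$ and $\Pi(T)=I$. The function $\Pi$ is absolutely continuous in norm, with
$$\Pi'=\Pi\kappa\kappa^*\Pi.\tag{7}$$

The least squares formula gives, for $F\in Z$,
$$\langle\Pi(t)F,F\rangle=\min_{h\in L^2(t,T;U)}\big(\|h\|^2+\|F+Kh\|^2\big).\tag{8}$$
Hence
$$P(t)[x,x']=\langle\Pi(t)O(t)x,O(t)x'\rangle$$
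for all profiles whose free output lies in $Z$. In particular, $B^*P(t)B=\kappa(t)^*\Pi(t)\kappa(t)$ for almost every $t$. Since $\frac d{dt}\log\det(I+\Lambda)=-\operatorname{Tr}\kappa^*\Pi\kappa$ and $\Lambda(0)=KK^*$, we obtain
$$\int_0^T\operatorname{Tr}B^*P(t)B\,dt=\log\det(I+Q).\tag{9}$$

### The feedback

For a bounded operator $\zeta:\mathcal U\to L^2(\Omega)$ and a bounded operator $A$ defined on $\mathcal U$, write $(A\zeta)(h)=\zeta(A^*h)$. If $A$ is Hilbert–Schmidt, then $A\zeta$ is a square-integrable random vector.

Let $u\in\mathcal G$, and put
$$\zeta=u+\dot W,\qquad X(t)=f+K1_{[0,t]}\zeta.$$

The profile $y^u(t)$ may be very singular at the boundary, so we apply $S_r$ to it as a principal value:
$$S_ry^u(t)(\xi):=\lim_{\eta\to0}S_r(\chi_\eta y^u(t))(\xi)=S_{t+r}x(\xi)+\zeta(1_{[0,t]}k_{t+r,\xi}).$$
The limit exists in $L^2(\Omega)$. Indeed, the integral in (5), restricted to $\{\delta>\eta\}$, increases to the right side of (5), and so converges in $\mathcal U$.

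Thus $O(t)y^u(t)$ is the projection of $X(t)$ onto $Z_t=L^2(t,T;Y)\oplus H_T$. For $s\ge t$ the range of $\kappa(s)$ lies in $Z_t$, so $\kappa(t)^*\Pi(t)$ vanishes on $Z_t^\perp$. It follows that
$$B^*P(\cdot)y^u(\cdot)=\kappa^*\Pi X=a+V\zeta,\tag{10}$$
where
$$a(t)=\kappa(t)^*\Pi(t)f,\qquad(Vh)(t)=\int_0^t\kappa(t)^*\Pi(t)\kappa(s)h(s)\,ds.$$
For the last equality in (10), test against an element of $\mathcal U$ and pass $\zeta$ through the Bochner integral.

Call an operator *Volterra* if it is Hilbert–Schmidt with kernel supported in $\{s<t\}$. Such operators form an algebra and preserve adaptedness. The operator $V$ is Volterra. So is the operator $L$ with kernel $1_{s<t}\,\kappa(t)^*\Pi(s)\kappa(s)$.

By (7), the kernel of $LV$ is $1_{s<t}\,\kappa(t)^*(\Pi(t)-\Pi(s))\kappa(s)$. Thus $LV=V-L$, that is, $(I-L)(I+V)=I$. By the Fredholm alternative,
$$M=I+V\quad\text{has inverse}\quad N=I-L.$$
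By (10), $u+B^*Py^u=M\zeta+a-\dot W$. Therefore
$$u+B^*Py^u=w\iff u=N(w-a)+(N-I)\dot W.\tag{11}$$
If $w$ is ordinary, so is this $u$.

### Completing the square

For ordinary $u$ we have $dX=\kappa(u\,dt+dW)$, $\mathbb E\sup_t\|X(t)\|^2<\infty$, and $J(u)=\|u\|_2^2+\mathbb E\|X(T)\|^2$. Itô's product rule and (7) give
$$d\langle\Pi X,X\rangle+\|u\|^2dt=\|u+\kappa^*\Pi X\|^2dt+\operatorname{Tr}(\kappa^*\Pi\kappa)\,dt+2\langle\kappa^*\Pi X,dW\rangle.$$
The last term is a martingale differential because $\|\kappa\|\in L^2(0,T)$. Using (9) and (10),
$$J(u)=P(0)[x,x]+\log\det(I+Q)+\|u+B^*Py^u\|_2^2.\tag{12}$$

We also need the noise-free version of this identity. Let $K^\tau$ be the restriction of $K$ to $\mathcal U_\tau$, let $M^\tau,N^\tau$ be the compressions of $M,N$ to $\mathcal U_\tau$, and let $a^\tau=a|_{[0,\tau]}$. Then $N^\tau=(M^\tau)^{-1}$. The same computation without noise, integrated over $[0,\tau]$, gives for $h\in\mathcal U_\tau$
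$$\|h\|^2+\langle\Pi(\tau)(f+Kh),f+Kh\rangle=\langle\Pi(0)f,f\rangle+\|M^\tau h+a^\tau\|^2.$$
Comparing the quadratic and linear terms,
$$(M^\tau)^*M^\tau=I+(K^\tau)^*\Pi(\tau)K^\tau,\qquad a^\tau=(N^\tau)^*(K^\tau)^*\Pi(\tau)f.\tag{13}$$
For $\tau=T$, using also the constant term,
$$M^*M=I+Q,\qquad NN^*=(I+Q)^{-1},\qquad\|N\|\le1,\qquad\|a\|\le\|f\|.\tag{14}$$

**Proof of Theorem 1.** Under (2), all claims follow from (9), (12), and (11) with $w=0$.

Suppose (2) fails and $C=I$. Drop the terminal cost and cut off the running cost. By (12), every ordinary $u$ satisfies
$$J(u)\ge\log\det(I+Q_\varepsilon)\ge\log(1+\operatorname{Tr}Q_\varepsilon).$$
By Lemma 5(c), $\operatorname{Tr}Q_\varepsilon=\int_0^T\int_{\delta>\varepsilon}\rho\,v\to\infty$. ∎

## 5. Removing the cut-off

We use Matsaev's theorem [GK, Chapter III].

> For a Hilbert–Schmidt operator $A$ on $\mathcal U_\tau$, let $\mathcal TA$ be obtained by multiplying its kernel by $1_{s<t}$. For $1<p<\infty$ there is a constant $C_p$ such that $\|\mathcal TA\|_p\le C_p\|A\|_p$.

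It yields a stability estimate that does not involve the Hilbert–Schmidt norms of the factors. This matters because those norms may diverge as $\varepsilon\to0$.

**Lemma 7.** For $i=1,2$, let $N_i=M_i^{-1}$, where $M_i-I$ and $N_i-I$ are Volterra. Suppose that $M_i^*M_i=I+Q_i$ with $Q_i\ge0$. Then, for $1<p<\infty$,
$$\|N_1-N_2\|_p\le C_p\|Q_1-Q_2\|_p,\qquad\|M_1-M_2\|_p\le C_p(1+\|Q_2\|)^{1/2}\|Q_1-Q_2\|_p.$$

*Proof.* We have
$$A:=N_1^*(Q_1-Q_2)N_2=(M_1N_2-I)-(M_2N_1-I)^*.$$
Both brackets are Volterra, so $\mathcal TA=M_1N_2-I$. Hence
$$N_2-N_1=N_1(\mathcal TA),\qquad M_1-M_2=(\mathcal TA)M_2.$$
Now use $\|N_i\|\le1$ and $\|M_2\|^2=1+\|Q_2\|$. ∎

**Lemma 8.** Under the assumptions of Theorem 2, let $\tau=T$ in case (A), and let $\tau<T$ in case (B). Then $M_\varepsilon^\tau$, $N_\varepsilon^\tau$ and $a_\varepsilon^\tau$ converge in norm. Moreover, $P_\varepsilon(0)[x,x]\to P(0)[x,x]$.

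*Proof.* In both cases $f_\varepsilon\to f$ in $Z$, by (6).

*Case (A).* By Lemma 6, $D$ and $D_T$ belong to $\mathcal S_{2p}$ for large $p$. Since $\chi_\varepsilon\to I$ strongly, $K_\varepsilon\to K$ in $\mathcal S_{2p}$. Hence $Q_\varepsilon\to Q$ in $\mathcal S_p$. Lemma 7 shows that $M_\varepsilon$ and $N_\varepsilon$ converge. The remaining claims follow from
$$a_\varepsilon=N_\varepsilon^*K_\varepsilon^*f_\varepsilon,\qquad P_\varepsilon(0)[x,x]=\langle(I+K_\varepsilon K_\varepsilon^*)^{-1}f_\varepsilon,f_\varepsilon\rangle.$$

*Case (B).* Here $K$ may be unbounded. For $h\in\mathcal U_\tau$, however, (5) gives $D_Th=S_{T-\tau}D_\tau h$. Apply Lemma 6(a), Lemma 6(b) with target space $L^2_2$, and (6). They show that $K^\tau\in\mathcal S_{2p}$ for large $p$, and that $K^\tau_\varepsilon\to K^\tau$ in $\mathcal S_{2p}$.

We claim that for $t<T$ and $F=(F_1,F_2)\in Z$,
$$\langle\Pi_\varepsilon(t)F,F\rangle\to\inf_{h\in L^2(t,T;U)}\big(\|h\|^2+\|F_1+CDh\|^2+\|F_2+D_Th\|^2_{L^2_\gamma}\big),\tag{15}$$
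where the last norm may be infinite.

For the upper bound, insert a fixed $h$ of finite cost into (8).

For the lower bound, the minimisers $h_\varepsilon$ in (8) satisfy $\|h_\varepsilon\|\le\|F\|$. Take a sequence realising the lower limit along which $h_\varepsilon\rightharpoonup h$. Since $D$ is compact, $C\chi_\varepsilon Dh_\varepsilon\to CDh$. For $\varepsilon<r$,
$$\|F_2+\chi_\varepsilon D_Th_\varepsilon\|\ge\|\chi_r(F_2+D_Th_\varepsilon)\|\to\|\chi_r(F_2+D_Th)\|,$$
because $\chi_rD_T$ is compact. Now let $r\to0$ and use $\|h\|\le\liminf\|h_\varepsilon\|$. This proves (15).

By polarisation, the contractions $\Pi_\varepsilon(\tau)$ converge in the weak operator topology. Approximating $K^\tau$ in $\mathcal S_{2p}$ by finite rank operators, we conclude that $(K_\varepsilon^\tau)^*\Pi_\varepsilon(\tau)K_\varepsilon^\tau$ converges in $\mathcal S_p$, and that $(K_\varepsilon^\tau)^*\Pi_\varepsilon(\tau)f_\varepsilon$ converges in norm. Now apply (13) and Lemma 7. Finally, (15) with $t=0$ and $F=f$, together with $f_\varepsilon\to f$, gives the convergence of $P_\varepsilon(0)[x,x]$. ∎

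**Proof of Theorem 2.** Denote the limits in Lemma 8 by $M,N,a$. In case (B) they are consistent as $\tau$ varies, and operator identities below are read on each $\mathcal U_\tau$.

We have $N=M^{-1}$. As norm limits of Volterra operators, $M-I$ and $N-I$ are compact and preserve adaptedness.

*Part 1.* By (10), the limit exists and equals $\Phi(u)=a+(M-I)(u+\dot W)$, which lies in $\mathcal G$. As in (11),
$$u+\Phi(u)=w\iff u=N(w-a)+(N-I)\dot W.\tag{16}$$

*Part 2.* If $u_\varepsilon\to u$ in $\mathcal G$, then
$$u_\varepsilon+B^*P_\varepsilon y^{u_\varepsilon}=M_\varepsilon(u_\varepsilon+\dot W)+a_\varepsilon-\dot W\to u+\Phi(u)\quad\text{in }\mathcal G.$$
The Hilbert–Schmidt norm is lower semicontinuous under this convergence. So (12) and Lemma 8 give the lower bound.

If $\mathcal J(u)=\infty$, the constant family attains it. Otherwise $w=u+\Phi(u)$ is ordinary, and we put
$$u_\varepsilon=N_\varepsilon(w-a_\varepsilon)+(N_\varepsilon-I)\dot W.$$
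These controls are ordinary and converge to $u$ by (16). By (11) and (12),
$$J_\varepsilon(u_\varepsilon)-c_\varepsilon=P_\varepsilon(0)[x,x]+\|w\|_2^2\to\mathcal J(u).$$

*Part 3.* By (16), the equation $u+\Phi(u)=0$ has the unique solution
$$u^*=(N-I)\dot W-Na.\tag{17}$$
It is therefore the unique minimiser of $\mathcal J$.

*Part 4.* By (11), (12) and Lemma 8, we have $u_\varepsilon^*\to u^*$ and $\min J_\varepsilon-c_\varepsilon\to P(0)[x,x]$. Since $\|N_\varepsilon\|\le1$, the same two formulas give
$$\|u-u_\varepsilon^*\|_2^2\le J_\varepsilon(u)-\min J_\varepsilon.$$
This proves the claim about almost optimal controls.

By (14), the operators $u_\varepsilon^*+\dot W=N_\varepsilon(\dot W-a_\varepsilon)$ are uniformly bounded on $\mathcal U$. They converge on a dense subspace, hence at every $k_{t,\xi}$. By (1), the optimal states converge. ∎

In case (A), Lemma 7 also shows that the limit does not depend on the form of the cut-off. Any Hilbert–Schmidt approximations $K_\varepsilon\to K$ in some $\mathcal S_{2p}$, with $f_\varepsilon\to f$, give the same $M$, $a$ and $\mathcal J$.

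## 6. Proof of Theorem 3

For $\beta>-1$ we have $Q=D^*D$. By Lemma 6, for $p\ge1$,
$$Q\in\mathcal S_p\iff p>p_*.\tag{18}$$
If $p>p_*$, then $Q_\varepsilon\to Q$ in $\mathcal S_p$. If $1\le p\le p_*$, then $\|Q_\varepsilon\|_p\to\infty$ by lower semicontinuity.

**Part 1.** Since $\dot W$ is an isometry and $Na$ has rank at most one, (17) shows that $u^*\in\mathcal S_p$ if and only if $N-I\in\mathcal S_p$.

If $p>p_*$, Lemma 7 with $M_2=I$ gives $\|N_\varepsilon-I\|_p\le C_p\|Q_\varepsilon\|_p$. Hence $N-I\in\mathcal S_p$. Conversely, if $N-I\in\mathcal S_p$, then $M-I\in\mathcal S_p$, and so $Q=M^*M-I\in\mathcal S_p$. By (18), $p>p_*$.

**Part 2.** By Theorem 2 we may replace $\min J_\varepsilon$ by $c_\varepsilon$. The resulting quantity is the logarithm of a regularised determinant:
$$\log{\det}_{n+1}(I+Q_\varepsilon)=(-1)^n\sum_i\int_0^{\lambda_i(Q_\varepsilon)}\frac{s^n}{1+s}\,ds.$$
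The function $\det_{n+1}(I+\cdot)$ is continuous on $\mathcal S_{n+1}$ [Si, Chapter 9], and it is positive at nonnegative operators. So the limit is finite if $n+1>p_*$.

The eigenvalues $\lambda_i(Q_\varepsilon)$ are uniformly bounded, so the sum is $\gtrsim\operatorname{Tr}Q_\varepsilon^{n+1}$. It therefore diverges if $n+1\le p_*$. Finally, $n+1>p_*$ is equivalent to $n\ge\lfloor p_*\rfloor$.

**Part 3.** Now $Q\notin\mathcal S_2$, so $M-I\notin\mathcal S_2$. For ordinary $u$, the operator
$$u+\Phi(u)=Mu+a+(M-I)\dot W$$
is therefore not Hilbert–Schmidt. Thus $\mathcal J(u)=\infty$.

By nontangential convergence, $D$ is injective. So the vectors $k_{t,\xi}$ span a dense subspace of $\mathcal U$. Choose an orthonormal basis $(e_i)$ of finite linear combinations of them. By (1), the sequence $((u+\dot W)(e_i))_i$ is a fixed measurable function of the field $y^u$.

For ordinary $u$, the law of this sequence is absolutely continuous with respect to the standard Gaussian product measure. To see this, switch $u$ off when $\int_0^t\|u\|^2$ reaches $j$, apply Girsanov's theorem, and let $j\to\infty$.

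For $u^*$, the sequence is Gaussian with covariance $NN^*=(I+Q)^{-1}$. This covariance differs from $I$ by an operator that is not Hilbert–Schmidt. By the Feldman–Hájek theorem [DZ2], the law is singular with respect to the standard Gaussian product measure. Hence the laws of $y^u$ and $y^{u^*}$ are mutually singular.

**Part 4.** Fix $h\in\mathcal U$ and put $h_\varepsilon=(I+Q_\varepsilon)^{-1}h$. Since $x=0$, we have $a_\varepsilon=0$. By (11) and (14),
$$\mathbb E|(u_\varepsilon^*+\dot W)(h)|^2=\langle h_\varepsilon,h\rangle=\|h_\varepsilon\|^2+\|K_\varepsilon h_\varepsilon\|^2\le\|h\|^2.$$

Let $h_0$ be a weak limit point of $h_\varepsilon$. For $\varepsilon<r$ we have $\|K_rh_\varepsilon\|\le\|K_\varepsilon h_\varepsilon\|$. So $\|K_rh_0\|\le\|h\|$ for every $r>0$. Since $\beta\le-1$, it follows that
$$\int_0^T\!\!\int_{\delta<1}\delta^{-1}|Dh_0|^2<\infty.$$

Work in a Lipschitz chart with inward vertical vector $e$. Fubini's theorem shows that $s^{-1}|Dh_0(t,z+se)|^2$ is integrable near $s=0$ for almost every $(t,z)$. But $Dh_0(t,z+se)\to h_0(t,z)$ almost everywhere as $s\to0$. Hence $h_0=0$, and $\langle h_\varepsilon,h\rangle\to0$. ∎

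## 7. Proof of Theorem 4

Here $p_*=2$. By the proof of Theorem 3(2),
$$\min J_\varepsilon=P(0)[x,x]+\operatorname{Tr}Q_\varepsilon-\tfrac12\operatorname{Tr}Q_\varepsilon^2+\log{\det}_3(I+Q)+o(1).\tag{19}$$

**The first trace.** By (4), $\int_0^Tv(t,\xi)\,dt=\frac{T}{\pi\xi^2}e^{-\xi^2/2T}$. Integration by parts gives
$$\operatorname{Tr}Q_\varepsilon=\frac T\pi\int_\varepsilon^\infty\xi^{-2}e^{-\xi^2/2T}d\xi=\frac T{\pi\varepsilon}-\sqrt{\frac T{2\pi}}+o(1).$$

**The second trace.** As $\varepsilon\downarrow0$,
$$\Gamma_\varepsilon(t,t'):=\int_\varepsilon^\infty b(t,\xi)b(t',\xi)\,d\xi\ \uparrow\ \frac{(t+t')^{-3/2}}{2\sqrt\pi}.$$
The kernel of $Q_\varepsilon$ is $q_\varepsilon(|s-s'|)-r_\varepsilon(s,s')$, where
$$q_\varepsilon(\ell)=\int_0^\infty\Gamma_\varepsilon(t,t+\ell)\,dt\ \uparrow\ q_0(\ell)=\frac1{2\sqrt{\pi\ell}},$$
$$r_\varepsilon(s,s')=\int_T^\infty\Gamma_\varepsilon(t-s,t-s')\,dt\ \uparrow\ r_0(s,s')=\frac1{2\sqrt{\pi(2T-s-s')}}.$$
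Both $r_0^2$ and $q_0(|s-s'|)\,r_0$ are integrable on $(0,T)^2$. So the terms of $\operatorname{Tr}Q_\varepsilon^2$ that involve $r_\varepsilon$ have finite limits.

By scaling, $q_\varepsilon(\ell)=q_0(\ell)\,\phi(\varepsilon/\sqrt\ell)$, where
$$\phi(\alpha)=2\sqrt\pi\int_\alpha^\infty\!\!\int_0^\infty b(t,\xi)b(t+1,\xi)\,dt\,d\xi,\qquad\phi(0)=1.$$
The inner integral is bounded, because $b(t+1,\xi)$ is bounded and $\int_0^\infty b(t,\xi)\,dt=1$. It is also at most $1/(\pi\xi^2)$, by the Cauchy–Schwarz inequality and (4). Hence $\phi(\alpha)=1+O(\alpha)$ at zero and $\phi(\alpha)=O(1/\alpha)$ at infinity. Therefore
$$\iint_{(0,T)^2}q_\varepsilon(|s-s'|)^2\,ds\,ds'=\frac1{2\pi}\int_0^T\frac{T-\ell}{\ell}\,\phi\Big(\frac{\varepsilon}{\sqrt\ell}\Big)^2d\ell=\frac T\pi\int_{\varepsilon/\sqrt T}^\infty\phi(\alpha)^2\frac{d\alpha}\alpha-\frac T{2\pi}+o(1).$$
It follows that $\operatorname{Tr}Q_\varepsilon^2-\frac T\pi\log\frac1\varepsilon$ has a finite limit. Substituting both traces into (19) proves the theorem. ∎
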